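\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\onto}{\twoheadrightarrow}
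\newcommand{\LJ}{\mathbf{LJ}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rec}{rec}

\title[Multiplicity $2^a$ for $U(4)$ Shimura sets]{A short proof of the multiplicity $2^a$ theorem for $U(4)$ Shimura sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manning's theorem on the multiplicities of Hecke eigensystems in the mod $\ell$ cohomology of unitary Shimura sets attached to $M_2(D)$, including its $R=\T$ statement. The two singularities that occur in the local deformation rings are the cones over $\PP^1\times\PP^3$ and $\Gr(2,5)$. The patched deformation ring is therefore the ring of invariants of a connected group acting on a power series ring, and extracting a square root in that power series ring shows that its class group has no $2$-torsion. No Gr\"obner basis or class group has to be computed, and the patched module is determined integrally.
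\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The patching method of Taylor, Wiles and Kisin \cite{TW,Kisin} attaches two objects to a mod $\ell$ Hecke eigensystem: a ring $R_\infty$, assembled from local Galois deformation rings, and a maximal Cohen--Macaulay $R_\infty$-module $M_\infty$. The number of generators of $M_\infty$ is the multiplicity of the eigensystem in mod $\ell$ cohomology. Diamond \cite{Diamond} and Fujiwara \cite{Fujiwara} obtained multiplicity one theorems from the fact that $M_\infty$ is free when $R_\infty$ is regular.

Manning \cite{Man21} found a substitute for this argument when $R_\infty$ is singular. If $M_\infty$ is self-dual of rank one, then its divisor class is half the canonical class, and this identifies $M_\infty$ as soon as $\Cl(R_\infty)$ has no $2$-torsion. He applied the idea first to Shimura curves and then, in \cite{Man24}, to unitary groups in four variables. Our purpose is to give a short proof of the main theorem of the latter paper. The notation in its statement is recalled in Part \ref{part:global}.

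\begin{thm}[Manning]\label{thm:main}
Let $F$ be a CM field with maximal totally real subfield $F^+$. Let $\ell\ge5$ be a prime, unramified in $F$, such that every place of $F^+$ above $\ell$ splits in $F$. Let $\Oc$ be the ring of integers of a finite extension $E/\Q_\ell$, and $\F$ its residue field.

Let $D$ be a nonsplit quaternion algebra over $F$ whose ramified places are exactly the places above a set $\Delta$ of finite places of $F^+$, all split in $F$ and prime to $\ell$. Let $G/F^+$ be the unitary group of an involution of the second kind on $M_2(D)$, and assume that $G$ is compact at infinity. Let $K=\prod_vK_v\subseteq G(\A_{F^+,f})$ be compact open, with $K_v$ maximal compact for $v\in\Delta$ and hyperspecial for $v\notin\Delta$.

Let $\mf$ be a non-Eisenstein maximal ideal, with residue field $\F$, of the Hecke algebra $\T(K)$ of $M(K)=H^0(X_K,\Oc)$. Let $\rbar:G_F\to\GL_4(\F)$ be its Galois representation. Suppose that:
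\begin{enumerate}
\item $\rbar(G_{F(\zeta_\ell)})$ is adequate;
\item no finite place ramifies in $F/F^+$;
\item every $v\in\Delta$ is banal: its norm $q_v$ satisfies $q_v^i\not\equiv1\pmod\ell$ for $1\le i\le4$.
\end{enumerate}
Let $a$ be the number of $v=ww^c\in\Delta$ for which $\rbar|_{G_{F_w}}$ is unramified and $\rbar(\Frob_w)$ is conjugate to a scalar multiple of $\diag(q_v^2,q_v,q_v,1)$. Then
\[
\dim_\F M(K)/\mf M(K)=2^a,
\]
and the map $R\to\T(K)_\mf$ from the deformation ring of Section \ref{sec:global} is an isomorphism.
\end{thm}

Most of the work in \cite{Man24} is local. That paper constructs local models in every rank and classifies their components. It shows by Gr\"obner bases, orbit counts and Jacobian matrices that two of these components are normal and Cohen--Macaulay, and computes their class groups and dualizing modules. It then carries the class groups through tensor products and completions, modulo $\ell$. We replace all of this by two observations.

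The first is that, after a linear change of variables and up to a smooth factor, the two components are the cones over the Segre variety $\PP^1\times\PP^3$ and the Grassmannian $\Gr(2,5)$. These cones are quotients of affine spaces by $\G_m$ and by $\SL_2$. Hence $R_\infty$ is the ring of invariants of a connected group in a power series ring $\Rt$.

The second is that this description excludes $2$-torsion directly. Suppose that a function on $\Spec R_\infty$ has an even divisor. Up to a constant it is then a square in $\Rt$, which is factorial and henselian. A connected group cannot change the sign of the square root, so the root lies in $R_\infty$. This argument works in mixed characteristic, and so it determines $M_\infty$ itself (Theorem \ref{thm:structure}), as was anticipated in \cite[Section 8]{Man24}. We also recover Manning's second theorem.

\begin{thm}[Manning]\label{thm:end}
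Under the hypotheses of Theorem \ref{thm:main}, we have $\End_{\T(K)_\mf}(M(K)_\mf)=\T(K)_\mf$.
\end{thm}

We treat one global point differently. Self-duality comes from an outer automorphism of $G$. At an inert place $G$ has two conjugacy classes of hyperspecial subgroups, and the automorphism may exchange them; this possibility is not discussed in \cite[Section 6.3]{Man24}. We prove self-duality only after inverting one Hecke operator, which is enough.

The overall strategy is Manning's. So are the reduction to block matrices in Section \ref{sec:local} and the equations from which Section \ref{sec:models} starts. The use of a surjection $M\otimes M\to\omega$ comes from Emerton \cite{Emerton} by way of \cite{Man21}, and our pairing is a variant of the one in \cite[Section 5.2]{CHT}. Determinantal rings appear in Shotton's description \cite{Shotton} of local deformation rings for $\GL_2$. Studying divisor classes of a ring of invariants inside a factorial overring goes back to Samuel \cite{Samuel}; see \cite{Hashimoto} for algebraic groups.

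No result of \cite{Man21} or \cite{Man24} is used. Besides standard deformation theory, Galois cohomology and commutative algebra, we quote the textbook description of the two cones (Proposition \ref{prop:cones}) and two automorphic inputs (Theorem \ref{thm:BC} and Proposition \ref{prop:Thorne}). The automorphic inputs are the ones that \cite{Man24} also takes from the literature.

\subsection*{Outline of the paper}
Part \ref{part:local} describes the local deformation rings at the places in $\Delta$. In Part \ref{part:global}, Sections \ref{sec:global}--\ref{sec:patch} construct $M_\infty$ and its duality, and Section \ref{sec:structure} gives the square root argument and proves the two theorems. Part \ref{part:comp} contains the changes of variables.

\part{Local Theory}\label{part:local}

\section{Two classical cones}

Let $Z$ be a $2\times4$ matrix of indeterminates. For indeterminates $p_{ij}$, $1\le i<j\le5$, put $[ijkm]=p_{ij}p_{km}-p_{ik}p_{jm}+p_{jk}p_{im}$. Define graded rings
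\[
\Dc=\Oc[Z]/(2\times2\text{ minors of }Z),\qquad
\Pc=\Oc[p_{ij}]/([ijkm]:i<j<k<m).
\]
They are the homogeneous coordinate rings of $\PP^1\times\PP^3$ and $\Gr(2,5)$ over $\Oc$. The \emph{vertex} of either cone is the locus where all the variables vanish. Write $\widehat\Dc$ and $\widehat\Pc$ for the completions along the vertex, and $\qf\subseteq\Dc$ for the ideal generated by the first column of $Z$.

The following facts can be found in \cite[Sections 4, 5 and 7--9]{BV}; for (1) see also \cite{DCP}.

\begin{prop}\label{prop:cones}
\leavevmode
\begin{enumerate}
\item The map $Z_{ij}\mapsto x_iy_j$ identifies $\Dc$ with the $\G_m$-invariants in the ring $\Oc[x_1,x_2,y_1,\dots,y_4]$, where the $x_i$ have weight $1$ and the $y_j$ have weight $-1$. Sending $p_{ij}$ to the minor on columns $i,j$ identifies $\Pc$ with the $\SL_2$-invariants in the coordinate ring of $2\times5$ matrices.
\item The rings $\Dc$ and $\Pc$ are Cohen--Macaulay, and flat over $\Oc$ of relative dimensions $5$ and $7$. They are smooth over $\Oc$ away from the vertex.
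\item The dualizing module of $\Pc$ is free. The ideal $\qf$ is a maximal Cohen--Macaulay $\Dc$-module, and the dualizing module of $\Dc$ is $\qf^2$.
\end{enumerate}
\end{prop}

By (1), $\widehat\Dc$ and $\widehat\Pc$ embed in power series rings over $\Oc$, so they are $\Oc$-flat domains.

\section{Local Galois deformation rings}\label{sec:local}

Let $L$ be a finite extension of $\Q_p$, $p\ne\ell$, with residue field of order $q$. We assume that $q$ is banal, meaning that its order in $\F^\times$ exceeds $4$. Fix a lift $\varphi\in G_L$ of arithmetic Frobenius and a surjection $t_\ell:I_L\to\Z_\ell$ from the inertia group. A representation $r:G_L\to\GL_4(\Ebar)$ has \emph{type $\st_{2,2}$} if
\begin{equation}\label{eq:inertia}
r(\gamma)=1+t_\ell(\gamma)N\quad(\gamma\in I_L),\qquad N^2=0,
\end{equation}
for a matrix $N$ of rank $2$. Given $\rbar:G_L\to\GL_4(\F)$, let $R^\square(\rbar,\st_{2,2})$ be the reduced quotient of the universal lifting ring defined by the Zariski closure of the $\Ebar$-points of this type.

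\begin{thm}\label{thm:local}
Suppose that $\rbar$ has a lift of type $\st_{2,2}$, and that the eigenvalues of $\rbar(\varphi)$ lie in $\F$. Then $R^\square(\rbar,\st_{2,2})$ has relative dimension $16$ over $\Oc$, and it is a power series ring over
\begin{enumerate}
\item $\widehat\Dc$, if $\rbar$ is unramified and $\rbar(\varphi)\sim\alpha\diag(q^2,q,q,1)$ for some $\alpha$;
\item $\widehat\Pc$, if $\rbar$ is unramified and $\rbar(\varphi)\sim\alpha\diag(q,q,1,1)$ for some $\alpha$;
\item $\Oc$, in every other case.
\end{enumerate}
\end{thm}

Put $\Phi=r(\varphi)$. Over any complete local $\Oc$-algebra, a lift satisfying \eqref{eq:inertia} is the same as a pair $(\Phi,N)$ which lifts the residual pair and satisfies
\[
\Phi N=qN\Phi,\qquad N^2=0.
\]
For a lift of type $\st_{2,2}$, the map $N$ identifies $\Ebar^4/\ker N$ with $\ker N$. So the eigenvalues of $\rbar(\varphi)$ have the form $\alpha,q\alpha,\beta,q\beta$. Exchanging $\alpha$ and $\beta$ if necessary, we assume $\alpha\neq q\beta$.

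Let $n_\lambda$ be the multiplicity of $\lambda\in\F^\times$ in this list. Let $\Nc$ be the affine $\Oc$-scheme of families of matrices $\Phi_\lambda$ and $N_\lambda$, of sizes $n_\lambda\times n_\lambda$ and $n_{q\lambda}\times n_\lambda$, such that
\begin{equation}\label{eq:blocks}
\Phi_{q\lambda}N_\lambda=qN_\lambda\Phi_\lambda,\qquad N_{q\lambda}N_\lambda=0.
\end{equation}
We regard these as the blocks of $4\times4$ matrices $\Phi$ and $N$. The next statement is proved in Section \ref{sec:models}.

\begin{prop}\label{prop:models}
There is a closed subscheme $\Yc\subseteq\Nc$ which contains every field-valued point at which $N$ has rank $2$, and such that
\[
\Yc\cong\begin{cases}
\A^1\times\Spec\Dc&\text{if }\beta=q\alpha,\\
\A^1\times\Spec\Pc&\text{if }\beta=\alpha,\\
\A^4&\text{otherwise.}
\end{cases}
\]
In the first two cases, the product of $\A^1$ with the vertex is the locus where $N=0$ and $\Phi_{q^i\alpha}=q^it$ for some scalar $t$ and all $i$ that occur.
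\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose a basis of $\F^4$ adapted to the generalized eigenspaces of $\rbar(\varphi)$, and let $(\Phi,N)$ be a lift to a complete local $\Oc$-algebra $C$. By Hensel's lemma, the eigenspace decomposition lifts uniquely to a $\Phi$-stable decomposition $C^4=\bigoplus V_\lambda$. The relation $\Phi N=qN\Phi$ gives $NV_\lambda\subseteq V_{q\lambda}$. Each $V_\lambda$ is a graph over the corresponding coordinate summand. So there is a unique matrix $g\equiv1\pmod{\mf_C}$, with identity diagonal blocks, that carries the coordinate summands to the $V_\lambda$.

It follows that a lift amounts to a point $(g^{-1}\Phi g,g^{-1}Ng)$ of $\Nc$ lifting the residual point $\bar y$, together with $16-\sum n_\lambda^2$ arbitrary elements of $\mf_C$, the remaining entries of $g$. Lifts of type $\st_{2,2}$ give points of $\Yc$. Since one exists, $\bar y\in\Yc$. Thus
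\[
R'=\widehat{\Oc}_{\Yc,\bar y}[[t_1,\dots,t_{16-\sum n_\lambda^2}]]
\]
is a quotient of the universal lifting ring through which all lifts of type $\st_{2,2}$ factor.

In the first two cases of Proposition \ref{prop:models}, the point $\bar y$ lies over the vertex exactly when $\rbar$ is unramified and $\rbar(\varphi)$ is semisimple. Everywhere else $\Yc$ is smooth over $\Oc$. Hence $R'$ has the form asserted in the theorem, and in particular it is an $\Oc$-flat domain. The condition that $N$ have rank $2$ defines a nonempty open subset of the Jacobson scheme $\Spec R'[1/\ell]$. The $\Ebar$-points of this subset are therefore dense in $\Spec R'$, which gives $R'=R^\square(\rbar,\st_{2,2})$.
\end{proof}

\part{Global Theory}\label{part:global}

We keep the hypotheses of Theorem \ref{thm:main} and write $\T=\T(K)_\mf$, $M=M(K)_\mf$ and $d=[F^+:\Q]$. Let $\Sigma$ consist of $\Delta$ and the places above $\ell$. For each split place $v$ we choose a place $w\mid v$ of $F$ and identify $F^+_v$ with $F_w$. We also fix an isomorphism $\Ebar\cong\mathbb{C}$.

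The formation of $R$, $\T$ and $M$ commutes with finite extensions of $E$, and both theorems can be checked after such an extension. We therefore assume that $E$ contains every embedding of $F$, and that $\F$ contains the eigenvalues of every element of $\rbar(G_F)$.

\section{Global deformation rings}\label{sec:global}

Let $\Gc_4=(\GL_4\times\GL_1)\rtimes\{1,j\}$, where $j(g,m)j^{-1}=(m\,{}^tg^{-1},m)$. Its multiplier character sends $(g,m)$ to $m$ and $j$ to $-1$. The representation $\rbar$ is the $\GL_4$-component, on $G_F$, of the homomorphism $\rhobar:G_{F^+}\to\Gc_4(\F)$ attached to $\mf$. Let $\varepsilon$ be the cyclotomic character and $\delta$ the quadratic character of $F/F^+$. All our lifts of $\rhobar$ have the same multiplier $\mu\in\{\varepsilon^{-3},\varepsilon^{-3}\delta\}$ as the automorphic ones.

We use the following local lifting rings $R_v$.
\begin{itemize}
\item For $v\in\Delta$ we take $R^\square(\rbar|_{G_{F_w}},\st_{2,2})$. It is nonzero by Proposition \ref{prop:rank}.
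\item For $v\mid\ell$ we take the Fontaine--Laffaille lifting ring with Hodge--Tate weights $0,1,2,3$. It is a power series ring over $\Oc$ in $16+6[F_v^+:\Q_\ell]$ variables \cite[Section 2.4.1]{CHT}.
\item For $v$ inert we take the ring of unramified lifts of $\rhobar|_{G_{F^+_v}}$. Such a lift sends $\Frob_v$ to $(X,-\mu(\Frob_v))j$, where $X$ is an arbitrary lift of a fixed matrix. So $R_v$ is a completed local ring of $\GL_{4,\Oc}$, a power series ring in $16$ variables.
\end{itemize}
The ring $R$ of Theorem \ref{thm:main} classifies the deformations of $\rhobar$ that are unramified outside $\Sigma$ and factor through $R_v$ at each $v\in\Sigma$ \cite[Proposition 2.2.9]{CHT}.

A \emph{Taylor--Wiles set of level $n\ge1$} is a finite set $Q$ of split places $v\notin\Sigma$ with $q_v\equiv1\pmod{\ell^n}$. Each $v\in Q$ comes with an eigenvalue of $\rbar(\Frob_w)$, on whose generalized eigenspace $\rbar(\Frob_w)$ is scalar. We write $e_v$ for the projection onto this eigenspace. Following \cite[Section 4]{Thorne}, define $R_Q$ in the same way as $R$, but at $v\in Q$ allow lifts $s\oplus s'$ in which $s'$ lifts the chosen eigenspace, $s$ is unramified, and inertia acts on $s'$ by scalars. These scalars make $R_Q$ an algebra over $\Oc[\Gamma_Q]$, where $\Gamma_Q$ is the maximal $\ell$-power quotient of $\prod_{v\in Q}\F_{q_v}^\times$. The quotient of $R_Q$ by the augmentation ideal is $R$.

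Let $U$ be a finite set of inert places, to be chosen in Proposition \ref{prop:duality}, and put $T=\Sigma\cup U$. Adding a frame at each place of $T$ gives a ring $R_Q^\square\cong R_Q\widehat\otimes_\Oc\Lambda$, where $\Lambda$ is a power series ring over $\Oc$ in $16|T|$ variables. It is an algebra over $R^{\rm loc}=\widehat\bigotimes_{v\in T}R_v$.

The next proposition is the usual choice of auxiliary primes, as in \cite[Section 4]{Thorne}. We include the proof because $T$ may contain inert places. Recall that $\Omega=\rbar(G_{F(\zeta_\ell)})$ is \emph{adequate} if the groups $H^1(\Omega,\F)$, $H^0(\Omega,\ad^0)$ and $H^1(\Omega,\ad^0)$ vanish and the elements of $\Omega$ of order prime to $\ell$ span $\ad=M_4(\F)$.

\begin{prop}\label{prop:TW}
There is an integer $k\ge6d$ with the following property. For every $n$ there is a Taylor--Wiles set $Q_n$, of level $n$ and size $k$, such that $R^\square_{Q_n}$ is topologically generated over $R^{\rm loc}$ by $k-6d$ elements.
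\end{prop}

\begin{proof}
We have $\ad^\Omega=\F(\delta)$. Also $\delta\bar\varepsilon\ne1$, because $\ell$ is unramified in $F$. Hence $H^0(F^+,\ad)=H^0(F^+,\ad(1))=0$.

Given $Q$, let $\Lc$ be the Selmer structure on $\ad$ which is zero at $T$, is given by the tangent space of the local condition at $Q$, and is unramified elsewhere. A tangent vector of $R_Q^\square$ relative to $R^{\rm loc}$ is a class in $H^1_\Lc$ together with a trivialization at each place of $T$. For $v\in Q$, the space $\Lc_v$ is the sum of the unramified classes and the line spanned by a ramified homomorphism to $\F e_v$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} thus gives the dimension of the relative tangent space as
\[
h^1_\Lc+\sum_{v\in T}h^0(F_v^+,\ad)
=h^1_{\Lc^\perp}+|Q|-\sum_{v\mid\infty}h^0(F_v^+,\ad)
\le h^1_{\Lc^\perp}+|Q|-6d.
\]
The inequality holds because the invariants of a complex conjugation form an orthogonal or symplectic Lie algebra, of dimension $6$ or $10$. By local duality, $H^1_{\Lc^\perp}$ consists of the $\kappa\in H^1(G_{F^+,T},\ad(1))$ with $\tr(e_v\kappa(\Frob_w))=0$ for all $v\in Q$. Put $k=h^1(G_{F^+,T},\ad(1))$. It remains to show that any $\kappa\ne0$ fails this condition at infinitely many Taylor--Wiles places of level $n$.

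Let $F_n=F(\zeta_{\ell^n})$, and let $F'/F_n$ be the extension cut out by $\rbar$. Its Galois group is $\Omega$, since $H^1(\Omega,\F)=0$. We have $H^1(\Omega,\ad)=0$ by adequacy. We also have $H^1(\Gal(F_n/F^+),\F(\delta\bar\varepsilon))=0$, as the group is abelian and the character is nontrivial. By inflation--restriction, $\kappa(\gamma)\ne0$ for some $\gamma\in G_{F'}$.

By adequacy there is $\sigma\in G_{F_n}$ such that $\rbar(\sigma)$ is semisimple and $\tr(\rbar(\sigma)\kappa(\gamma))\ne0$. Some eigenprojection $e$ of $\rbar(\sigma)$ then has $\tr(e\kappa(\gamma))\ne0$. Since $\kappa(\gamma\sigma)=\kappa(\gamma)+\kappa(\sigma)$, one of $\tr(e\kappa(\sigma))$ and $\tr(e\kappa(\gamma\sigma))$ is nonzero. The Chebotarev density theorem supplies the required places.
\end{proof}

\section{Unitary groups and Hecke algebras}\label{sec:hecke}

For a compact open subgroup $J\subseteq G(\A_{F^+,f})$, let $M(J)$ be the module of $\Oc$-valued functions on the finite set $X_J=G(F^+)\backslash G(\A_{F^+,f})/J$. Write $[g]$ for the operator of the double coset $JgJ$. At a split place $v\notin\Delta$ we identify $K_v\subseteq G(F_v^+)$ with $\GL_4(\Oc_{F_w})\subseteq\GL_4(F_w)$. At $v\in\Delta$ all maximal compact subgroups are conjugate, and we identify $K_v\subseteq G(F_v^+)$ with $\GL_2(\Oc_{D_w})\subseteq\GL_2(D_w)$. The algebra $\T(K)$ is generated by the operators $[t]$, for diagonal matrices $t$ at split places outside $\Sigma$.

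Since $D$ is nonsplit, there is a place $v\in\Delta$. The group $K_v$ is an extension of $\GL_2(\F_{q_v^2})$ by a pro-$p$ group with $p\ne\ell$, and $|\GL_2(\F_{q_v^2})|=q_v^2(q_v^2-1)(q_v^4-1)$ is prime to $\ell$. So for $J\subseteq K$ the finite groups $G_x=G(F^+)\cap xJx^{-1}$ have order prime to $\ell$. Consequently
\begin{equation}\label{eq:pairing}
\langle m,m'\rangle=\sum_{x\in X_J}|G_x|^{-1}m(x)m'(x)
\end{equation}
is a perfect pairing on $M(J)$. The adjoint of $[g]$ for this pairing is $[g^{-1}]$.

\subsection{Hecke modules}

Let $\LJ$ be the Jacquet--Langlands map from the Grothendieck group of $\GL_4(F_w)$ to that of $\GL_2(D_w)$, as in \cite{Badulescu}. We quote the following theorem.

\begin{thm}\label{thm:BC}
Let $\sigma$ be an automorphic representation of $G$ which is trivial at infinity and has a $K_v$-fixed vector whenever $v$ is inert or divides $\ell$. Suppose that its Hecke eigenvalues lift those of $\mf$ at almost all split places.
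\begin{enumerate}
\item The representation $\sigma$ has multiplicity one, and it has a cuspidal base change $\Pi$ to $\GL_4(\A_F)$. For split $v\notin\Delta$ we have $\Pi_w\cong\sigma_v$. For $v\in\Delta$ we have $\LJ(\Pi_w)=\pm\sigma_v$. At an inert place, $\Pi_v$ is the unramified base change of $\sigma_v$.
\item There is a conjugate self-dual lift $r_\sigma$ of $\rbar$, with $r_\sigma^c\cong r_\sigma^\vee\varepsilon^{-3}$, whose Frobenius-semisimple Weil--Deligne representation at each $w\nmid\ell$ is $\rec(\Pi_w\otimes|\det|^{-3/2})$. Above $\ell$ it is crystalline with Hodge--Tate weights $0,1,2,3$.
\end{enumerate}
\end{thm}

Part (1) is Labesse's base change and multiplicity one theorem \cite[Section 5, especially Th\'eor\`emes 5.1 and 5.4]{Labesse}. At $\Delta$ it is combined with Badulescu's theorem that $\LJ$ sends an irreducible unitary representation to zero or, up to sign, to an irreducible one \cite{Badulescu}. Hypothesis (2) of Theorem \ref{thm:main} ensures that $d\ge2$ and that $\sigma$ is unramified at every nonsplit finite place. Cuspidality follows from the irreducibility of $\rbar$. For part (2), see \cite[Theorem 2.1.1]{BLGGT} and \cite{Caraiani}.

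\begin{prop}\label{prop:rank}
If $\sigma$ is as above, $v\in\Delta$ and $\sigma_v^{K_v}\ne0$, then $r_\sigma|_{G_{F_w}}$ has type $\st_{2,2}$. There is a natural surjection $R\onto\T$, and $M[1/\ell]$ is free of rank one over $\T[1/\ell]$.
\end{prop}

\begin{proof}
Being generic, $\Pi_w$ is induced from essentially square-integrable representations $\pi_i$ of groups $\GL_{n_i}(F_w)$. As $\LJ(\Pi_w)\ne0$, every $n_i$ is even, and $\sigma_v$ is induced from the Jacquet--Langlands transfers $\pi_i'$. An essentially square-integrable representation of $\GL_2(D_w)$ has no $K_v$-fixed vector, so $n_1=n_2=2$. The Iwasawa decomposition shows that $\pi_1'$ and $\pi_2'$ are unramified characters of $D_w^\times$, and that $\dim\sigma_v^{K_v}=1$. Thus $\pi_1$ and $\pi_2$ are unramified twists of the Steinberg representation, which proves the first claim.

The $r_\sigma$ for $\sigma$ contributing to $M$ glue in the usual way to a lift $G_{F^+}\to\Gc_4(\T)$, whose characteristic polynomials generate $\T$ \cite[proof of Proposition 3.4.4]{CHT}. Since $\T$ is reduced and $\Oc$-flat, the local conditions can be checked on its $\Ebar$-points. This gives $R\onto\T$.

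Finally, an $\Ebar$-point of $\T$ determines $r_\sigma$, hence $\Pi$, hence $\sigma$. This $\sigma$ occurs once, and $\dim\sigma^K=1$.
\end{proof}

Let $Q$ be a Taylor--Wiles set, and for $v\in Q$ let $d_v$ be the rank of $e_v$. Define $K_Q\subseteq K$ by the following condition at each $v\in Q$: the reduction modulo $w$ is block upper triangular of type $(4-d_v,d_v)$, and the determinant of its lower right block has order prime to $\ell$.

\begin{prop}[Thorne]\label{prop:Thorne}
There is a direct summand $M_Q$ of $M(K_Q)$ with the following properties.
\begin{enumerate}
\item It is cut out by an idempotent in a commutative $\Oc$-algebra generated by operators $[t]$, for certain diagonal matrices $t$ at split places outside $\Sigma$. The automorphic representations contributing to it satisfy the hypotheses of Theorem \ref{thm:BC}.
\item The representations $r_\sigma$ define a surjection from $R_Q$ to the algebra of operators on $M_Q$ generated by the $[t]$ at split places outside $\Sigma\cup Q$.
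\item The module $M_Q$ is free over $\Oc[\Gamma_Q]$, and its $\Gamma_Q$-coinvariants are isomorphic to $M$ as an $R$-module.
\end{enumerate}
\end{prop}

This is the construction of \cite[Section 5 and the proof of Theorem 6.8]{Thorne}. It takes place at $Q$, where $G$ is $\GL_4$. The only global facts it needs are Theorem \ref{thm:BC}, the first claim of Proposition \ref{prop:rank}, and that $\ell\nmid|G_x|$.

\subsection{Duality}

Write $(-)^\vee=\Hom_\Oc(-,\Oc)$, with operators acting by transposition.

\begin{prop}\label{prop:duality}
There are a finite set $U$ of inert places and a nonzero element $f\in\widehat\bigotimes_{u\in U}R_u$ such that the following holds for every Taylor--Wiles set $Q$. The image of $f$ in $R_Q^\square$ lies in $R_Q$, and there are $R_Q$-linear maps
\[
M_Q\longrightarrow M_Q^\vee\longrightarrow M_Q
\]
whose composite is multiplication by $f$.
\end{prop}

\begin{proof}
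The non-inner automorphisms of $G$ form a torsor under the adjoint group of $G$. This torsor has a point at every place. At a finite $v\notin\Delta$ the group is quasisplit, and we take a pinned automorphism. At infinity we take $g\mapsto{}^tg^{-1}$. At $v\in\Delta$ we take $g\mapsto{}^t\bar g^{-1}$, where the bar is the main involution of $D_w$. The Hasse principle for adjoint groups \cite[Theorem 6.22]{PR} now gives a non-inner automorphism $\theta$ over $F^+$. Let $U$ be the finite set of inert places $u$ with $\theta(K_u)\ne K_u$.

For $v\in Q$ put $\eta_v=\diag(1_{4-d_v},\varpi_w1_{d_v})$, with $\varpi_w$ a uniformizer. For the other split places $v\notin\Delta$ put $\eta_v=1$. Choose $\gamma\in G(\A_{F^+,f})$, trivial at the inert places, so that $\vartheta(g)=\gamma^{-1}\theta(g)\gamma$ preserves $K_v$ for $v\in\Delta$ and satisfies
\[
\vartheta(g)=\eta_v\,{}^tg^{-1}\eta_v^{-1}\qquad\text{on }G(F_v^+),\text{ for all split }v\notin\Delta.
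\]
This is possible because the required $\gamma_v$ normalizes $K_v$ for almost all $v$, and can then be taken in $K_v$. The map $\vartheta$ inverts diagonal matrices at the split places outside $\Delta$. By the choice of $\eta_v$, the group $K_Q'=\vartheta(K_Q)$ agrees with $K_Q$ outside $U$.

Pullback along $g\mapsto\theta(g)\gamma$, followed by \eqref{eq:pairing}, gives isomorphisms
\[
M(K_Q')\cong M(K_Q)\cong M(K_Q)^\vee.
\]
For $t$ diagonal at a split place outside $\Sigma$, each of them exchanges $[t]$ and $[t^{-1}]$. So their composite commutes with $[t]$. The trace maps $M(K_Q)\to M(K_Q')\to M(K_Q)$, taken through level $K_Q\cap K_Q'$, also commute with $[t]$. By Proposition \ref{prop:Thorne}(1) and (2) we obtain $R_Q$-linear maps $M_Q\to M_Q^\vee\to M_Q$. Their composite is $\prod_{u\in U}\tau_u$, where $\tau_u$ is a positive multiple of the convolution $1_{K_u}*1_{\theta(K_u)}*1_{K_u}$. Thus $\tau_u$ is a nonzero element of the spherical Hecke algebra at $u$, independent of $Q$.

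It remains to express $\tau_u$ in Galois terms. If $\sigma_u$ has Satake parameter $(z_1,z_2)$, then by Theorem \ref{thm:BC} the matrix $C=r_\sigma(\Frob_u^2)$ has eigenvalues $q_u^3z_1^{\pm1},q_u^3z_2^{\pm1}$, for geometric Frobenius. The Satake isomorphism identifies the Hecke algebra over $E$ with the symmetric polynomials in $z_1+z_1^{-1}$ and $z_2+z_2^{-1}$. So $\tau_u$ acts on $\sigma_u^{K_u}$ by $\Psi_u(\tr C,\tr C^2)$, for a fixed nonzero polynomial $\Psi_u$ over $E$.

For the universal lift over $R_u$ we have $C=-\mu(\Frob_u)X\,{}^tX^{-1}$. As $X$ runs over antidiagonal matrices, $X\,{}^tX^{-1}$ takes every value $\diag(z_1,z_2,z_2^{-1},z_1^{-1})$. Hence $f_u=\Psi_u(\tr C,\tr C^2)$ is a nonzero function on $\GL_{4,E}$, and so a nonzero element of $R_u[1/\ell]$. Its image in $R_Q^\square[1/\ell]$ does not involve the frames, and acts on $M_Q[1/\ell]$ as $\tau_u$. Take $f=\ell^e\prod_uf_u$, where $\ell^e$ clears the denominators of $\prod_u\Psi_u$, and multiply one of the two maps by $\ell^e$.
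\end{proof}

\section{Patching}\label{sec:patch}

Fix $U$ and $f$ as in Proposition \ref{prop:duality}, and then $k$ and the $Q_n$ as in Proposition \ref{prop:TW}. Put
\[
R_\infty=R^{\rm loc}[[t_1,\dots,t_{k-6d}]],\qquad S_\infty=\Lambda[[\Z_\ell^k]].
\]
Both rings have dimension $1+16|T|+k$. Let $\af$ be the kernel of the augmentation $S_\infty\to\Oc$.

\begin{thm}\label{thm:patch}
There are a local $\Oc$-algebra map $S_\infty\to R_\infty$, a surjection $R_\infty/\af R_\infty\onto R$ and an $R_\infty$-module $M_\infty$ such that:
\begin{enumerate}
\item $M_\infty$ is finite free over $S_\infty$, and $M_\infty/\af M_\infty\cong M$ over $R_\infty$;
\item there are $R_\infty$-linear maps $M_\infty\to\Hom_{S_\infty}(M_\infty,S_\infty)\to M_\infty$ with composite $f$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $S_n=\Lambda[\Gamma_{Q_n}]$ and $M_n=M_{Q_n}\otimes_\Oc\Lambda$. Choosing generators of the $k$ cyclic factors of $\Gamma_{Q_n}$ gives a surjection $S_\infty\to S_n$ with kernel in $\af\cap\mf_{S_\infty}^n$. Choose a surjection of $R^{\rm loc}$-algebras $R_\infty\to R_{Q_n}^\square$, and lift $S_\infty\to R_{Q_n}^\square$ to $R_\infty$. Choose also an $S_n$-basis of $M_n$ lifting a fixed $\Oc$-basis of $M$.

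For $\Oc[\Gamma_{Q_n}]$-modules, the $\Oc$-dual is naturally the $\Oc[\Gamma_{Q_n}]$-dual. So Proposition \ref{prop:duality} gives $R_\infty$-linear maps $M_n\to\Hom_{S_n}(M_n,S_n)\to M_n$ with composite $f$. Writing $m$ for the rank of $M$, we now have for each $n$ two $m\times m$ matrices over $S_n$ and three continuous $\Oc$-algebra maps
\[
S_\infty\to R_\infty,\qquad R_\infty\onto R,\qquad R_\infty\to\End_{S_n}(S_n^m).
\]
Reduce these data modulo the $i$th powers of the maximal ideals of $R_\infty$, $R$ and $S_\infty$. For fixed $i$ there are only finitely many possible reductions as $n\ge i$ varies. Pass to a subsequence along which each reduction is eventually constant, and take the limit. This makes $M_\infty=S_\infty^m$ an $R_\infty$-module. All the asserted identities hold because they hold for every $i$.
\end{proof}

\section{The structure of $M_\infty$}\label{sec:structure}

Exactly $a$ places of $\Delta$ fall under case (1) of Theorem \ref{thm:local}. Let $b$ be the number that fall under case (2), and consider the graded ring $\Cc=\Dc^{\otimes a}\otimes\Pc^{\otimes b}$. Then
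\[
R_\infty\cong\prod_{i\ge0}A\otimes_\Oc\Cc_i,
\]
where $A$ is a power series ring over $\Oc$. The ring $A$ contains $\widehat\bigotimes_{u\in U}R_u$, and hence $f$.

By Proposition \ref{prop:cones}(1), $\Cc$ is the ring of invariants of $H=\G_m^a\times\SL_2^b$ acting linearly on a polynomial ring $\Oc[V]$ in $6a+10b$ variables. Working degree by degree, we get
\begin{equation}\label{eq:invariants}
R_\infty=\Rt^H,\qquad\Rt=A[[V]].
\end{equation}
Here $s\in\Rt$ is called invariant if $\chi(s)=s$, where $\chi:\Rt\to A[H][[V]]$ is the coaction and $A[H]$ is the coordinate ring of $H$ over $A$. The ring $A[H][[V]]$ is a domain. So an element of $\Rt$ which is a quotient of two invariants is itself invariant:
\begin{equation}\label{eq:saturated}
R_\infty=\Rt\cap\Frac(R_\infty).
\end{equation}
In particular $R_\infty$ is a normal domain.

Let $P=\qf_1\cdots\qf_a\subseteq R_\infty$, where $\qf_i$ is generated by the ideal $\qf$ of the $i$th copy of $\Dc$. The Cohen--Macaulay property and the formation of dualizing modules are compatible with tensor products of flat $\Oc$-algebras and modules, and with completion. Proposition \ref{prop:cones} therefore shows that $R_\infty$ is Cohen--Macaulay, that $P$ is a maximal Cohen--Macaulay module, and that the dualizing module of $R_\infty$ is
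\begin{equation}\label{eq:omega}
\omega\cong P^2.
\end{equation}

\begin{thm}\label{thm:structure}
The ring $R_\infty$ is finite free over $S_\infty$, and
\[
M_\infty\cong P\cong\Hom_{S_\infty}(M_\infty,S_\infty)
\]
as $R_\infty$-modules.
\end{thm}

We first deduce the results of the introduction.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:end}]
The ideal $P$ is generated by the $2^a$ products obtained by choosing one of the two generators of each $\qf_i$. These are distinct monomials of the same degree in $\Rt$, so they form a minimal generating set. Hence
\[
M(K)/\mf M(K)\cong M_\infty\otimes_{R_\infty}\F\cong P\otimes_{R_\infty}\F\cong\F^{2^a}.
\]

The ring $R_0=R_\infty/\af R_\infty$ is finite free over $\Oc$. Since $\omega\cong\Hom_{S_\infty}(R_\infty,S_\infty)$, we have $\omega/\af\omega\cong R_0^\vee$. Multiplication $P\otimes P\onto P^2\cong\omega$ thus reduces to a surjection
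\[
M\otimes_{R_0}M\onto R_0^\vee.
\]
The target is a faithful $R_0$-module, so $M$ is faithful too. But $R_0$ acts on $M$ through the surjections $R_0\onto R\onto\T$. Both are therefore isomorphisms.

By Proposition \ref{prop:rank}, the source and target of the displayed surjection have the same $\Oc$-rank, so its kernel is $\Oc$-torsion. Theorem \ref{thm:structure} gives $M\cong M^\vee$, and hence $\End_\T(M)\cong(M\otimes_\T M)^\vee\cong\T$ as $\T$-modules. A $\T$-algebra that is free of rank one is equal to $\T$.
\end{proof}

\subsection{Class groups}

For a finitely generated reflexive $R_\infty$-module $I$ of rank one, write $[I]\in\Cl(R_\infty)$ for its class. The class determines $I$ up to isomorphism, and $[\Hom(I,\omega)]=[\omega]-[I]$. Maximal Cohen--Macaulay modules are reflexive.

\begin{prop}\label{prop:torsion}
The group $\Cl(R_\infty)$ has no $2$-torsion.
\end{prop}

\begin{proof}
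Represent a class killed by $2$ by an effective divisor $W$. Then $2W=\dv(h)$ for some nonzero $h\in R_\infty$. The ring $\Rt$ is regular local, hence factorial. Let $\pi$ be a prime element of $\Rt$, and put $\pf=\pi\Rt\cap R_\infty$.

The ideal of the vertex in each factor of $\Cc$ contains two elements that are coprime in $\Rt$. For $\Dc$ take $x_1y_1$ and $x_2y_2$, and for $\Pc$ take $p_{12}$ and $p_{34}$; in both cases they involve disjoint sets of variables. So $\pf$ contains none of these ideals. By Proposition \ref{prop:cones}(2), and because finitely generated $\Oc$-algebras are excellent, $(R_\infty)_\pf$ is regular. Thus $W$ is principal at $\pf$, and $h$ is a unit times a square in $(R_\infty)_\pf$. It follows that $h$ has even valuation at $\pi$.

Since $\pi$ was arbitrary, $h$ is a unit times a square in $\Rt$. As $\ell$ is odd, Hensel's lemma shows that every unit of $\Rt$ is an element of $\Oc^\times$ times a square. After rescaling $h$ by an element of $\Oc^\times$, we may write $h=s^2$ with $s\in\Rt$.

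By \eqref{eq:invariants} we have $(\chi(s)-s)(\chi(s)+s)=0$ in the domain $A[H][[V]]$. The second factor is nonzero, because its value at the identity of $H$ is $2s$. So $\chi(s)=s$. Hence $s\in R_\infty$ and $W=\dv(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The module $M_\infty$ is nonzero and free over $S_\infty$, and $\dim S_\infty=\dim R_\infty$. So it is maximal Cohen--Macaulay over the domain $R_\infty$, and in particular faithful. Thus $R_\infty$ embeds in $\End_{S_\infty}(M_\infty)$ and is finite over $S_\infty$. Being Cohen--Macaulay, it is free over $S_\infty$. Moreover
\[
M_\infty^*:=\Hom_{S_\infty}(M_\infty,S_\infty)\cong\Hom_{R_\infty}(M_\infty,\omega).
\]
By Proposition \ref{prop:rank}, the fiber of $M_\infty$ at any $\Ebar$-point of $\T$ has dimension one. So $M_\infty$ has rank one.

The maps in Theorem \ref{thm:patch}(2) are maps between torsion-free modules of rank one, so they become isomorphisms when $f$ is inverted. Hence $[M_\infty^*]-[M_\infty]$ is a combination of height one primes containing $f$. Factor $f$ in $A$, and let $\pi$ be a prime factor. Then $\pi\Rt$ is prime, and $\pi R_\infty=\pi\Rt\cap R_\infty$ by \eqref{eq:saturated}. So $\pi$ remains prime in $R_\infty$. Every height one prime containing $f$ is therefore principal, and $[M_\infty^*]=[M_\infty]$.

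Together with \eqref{eq:omega} this gives $2[M_\infty]=[\omega]=2[P]$. Proposition \ref{prop:torsion} now yields $M_\infty\cong P$.
\end{proof}

\part{Computations}\label{part:comp}

\section{The local models}\label{sec:models}

We prove Proposition \ref{prop:models}. Draw an arrow $\lambda\to q\lambda$ whenever both ends are eigenvalues of $\rbar(\varphi)$. The arrows index the blocks $N_\lambda$. As $q$ has order greater than $4$ there are no cycles, so the graph is a disjoint union of paths.

\subsection{Distinct eigenvalues}
Suppose that $\beta\ne\alpha,q\alpha$. Then the four eigenvalues are distinct and all blocks are scalars. At a field-valued point where $N$ has rank $2$, exactly two of the $N_\lambda$ are nonzero. Their arrows have no common endpoint, because $N^2=0$. A union of paths has at most one perfect matching, so these arrows are $\alpha\to q\alpha$ and $\beta\to q\beta$. By \eqref{eq:blocks}, the point satisfies
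\[
\Phi_{q\alpha}=q\Phi_\alpha,\qquad\Phi_{q\beta}=q\Phi_\beta,\qquad N_\lambda=0\quad(\lambda\ne\alpha,\beta).
\]
These equations imply \eqref{eq:blocks}, and they define the required subscheme $\Yc\cong\A^4$.

\subsection{The case $\beta=q\alpha$}
The eigenvalues $\alpha,q\alpha,q^2\alpha$ have multiplicities $1,2,1$. Write $\Phi_\alpha=s$, $\Phi_{q\alpha}=qX$ and $\Phi_{q^2\alpha}=q^2t$. Let $\xi$ be the column $N_\alpha$ and $\eta=(\eta_1,\eta_2)$ the row $N_{q\alpha}$. The equations of $\Nc$ are
\[
X\xi=s\xi,\qquad\eta X=t\eta,\qquad\eta\xi=0.
\]
Put $\eta^\perp={}^t(\eta_2,-\eta_1)$ and form the $2\times4$ matrix
\[
Z=\bigl(\,X-t\mid\xi\mid\eta^\perp\,\bigr).
\]
Define $\Yc$ by $s=\tr X-t$ and the vanishing of the $2\times2$ minors of $Z$. The coordinates $(t,Z)$ identify it with $\A^1\times\Spec\Dc$, and the locus $Z=0$ is as claimed.

The entries of $\eta(X-t)$ and $\eta\xi$ are minors of $Z$, up to sign. On $\Yc$ the same is true of the entries of $(s-X)\xi$, because there $s-X$ is the adjugate of $X-t$. Hence $\Yc\subseteq\Nc$.

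Conversely, take a field-valued point of $\Nc$ where $N$ has rank $2$, so that $\xi$ and $\eta$ are nonzero. Every column of $Z$ lies in the line $\ker\eta=\langle\xi\rangle$. The matrix $X$ acts by $s$ on this line and by $t$ on the quotient. So the point lies in $\Yc$.

\subsection{The case $\beta=\alpha$}
Write $\Phi_{q\alpha}=qX$ and $\Phi_\alpha=Y$. These and $N_\alpha$ are $2\times2$ matrices, and $\Nc$ is defined by $XN_\alpha=N_\alpha Y$. Define $\Yc\subseteq\Nc$ by $\tr X=\tr Y$ and $\det X=\det Y$. It contains every point at which $N_\alpha$ is invertible. As $2\in\Oc^\times$, the equality of traces lets us write
\[
X=t+\begin{pmatrix}\xi_0&\xi_1\\ \xi_2&-\xi_0\end{pmatrix},\qquad
Y=t+\begin{pmatrix}\eta_0&\eta_1\\ \eta_2&-\eta_0\end{pmatrix},\qquad
N_\alpha=\begin{pmatrix}p_{15}&p_{25}\\ p_{35}&p_{45}\end{pmatrix}.
\]
Make the invertible linear substitution
\[
(p_{12},\,p_{13},\,p_{14},\,p_{23},\,p_{24},\,p_{34})
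=(\xi_1,\ \eta_2,\ -\xi_0-\eta_0,\ \xi_0-\eta_0,\ -\eta_1,\ -\xi_2).
\]
Multiplying out gives
\[
XN_\alpha-N_\alpha Y=\begin{pmatrix}[1235]&[1245]\\ -[1345]&-[2345]\end{pmatrix},
\qquad\det X-\det Y=[1234].
\]
These are the five relations that define $\Pc$. Thus $\Yc\cong\A^1\times\Spec\Pc$, and the vertex corresponds to $N=0$, $X=Y=t$. This finishes the proof of Proposition \ref{prop:models}.\qed

\end{document}
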